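# Kernel EDMD on a hyperbolic attractor converges to the leading Ruelle–Pollicott resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kernel ridge regression of the Koopman operator (kernel EDMD) with a Markov-normalized Gaussian kernel, trained on one orbit of a deterministic chaotic map. For every mixing $C^2$ hyperbolic attractor, in any dimension, the computed eigenvalues in a fixed annulus $r<|z|\le 1$ converge to the Ruelle–Pollicott resonances. Multiplicities are correct, there are no spurious eigenvalues in the annulus, and the rate is a power of the orbit length. Ensemble forecasts converge uniformly over all time horizons. The sampling measure may be singular, and no invariance of the kernel space is assumed. We also show that the same statement fails for EDMD with indicator functions, already for the cat map.

## 1. Introduction

Philipp, Schaller, Worthmann, Peitz and Nüske [1] bound the one-step error of kernel EDMD [2] trained on an ergodic trajectory. They assume that $1$ is an isolated eigenvalue of the Koopman operator $K$ on $L^2(\mu)$. For the full error they also assume that $K$ preserves the kernel space.

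In applications one iterates the estimator for a long time and interprets its leading eigenvalues. This is routinely done for deterministic chaos, where the first assumption fails. On a mixing hyperbolic attractor, $K$ is unitary, its spectrum is the whole circle, and it has no nonconstant eigenfunction. The computed matrices nevertheless show isolated eigenvalues inside the disc. These are expected to be Ruelle–Pollicott resonances [4], but, as Wormell [3] writes of EDMD, "in deterministic chaos it is unclear what its properties are or even what it converges to."

The best previous results I know are the following.

- **Stochastic systems.** Kostic, Lounici, Novelli and Pontil [7] prove spectral rates for compact self-adjoint Koopman operators. See [8] for recent prediction bounds from one trajectory.
- **General systems.** Korda and Mezić [9] prove strong convergence of EDMD, which controls finite horizons. Residual methods compute $L^2$ spectra [10] and test eigenvalues a posteriori [11]. Junge, Matthes and Schmitzer [12] prove spectral convergence of entropic transfer operators at a fixed smoothing scale.
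- **Convergence of EDMD to resonances.** This is proved for one-dimensional analytic expanding maps with absolutely continuous sampling measures, by Slipantschuk, Bandtlow and Just [5], Wormell [3], and Akindji et al. [6].
- **Hyperbolic systems.** Resonances are stable under suitable smoothing or frequency truncation with respect to volume [13–16]. An orbit, however, samples the SRB measure, which is typically singular. Regression on an orbit therefore smooths with respect to a fractal measure, and these results do not cover it.

This paper proves convergence from one orbit for all mixing uniformly hyperbolic attractors. To my knowledge it is the first theorem that identifies limits of EDMD eigenvalues with resonances for data from a singular SRB measure.

## 2. Results

### The systems

Let $\mathcal M\subset\mathbb R^d$ be an embedded $C^2$ submanifold, and let $T$ be a $C^2$ diffeomorphism between open subsets of $\mathcal M$. Let $\Lambda$ be a compact, topologically mixing hyperbolic attractor of $T$ that is not a point. Its invariant splitting $E^s\oplus E^u$ satisfies, for some $c_0>1$ and $\theta\in(0,1)$,
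$$\|DT^k|_{E^s}\|,\ \|DT^{-k}|_{E^u}\|\le c_0\theta^k\quad(k\ge0),\qquad \|DT^{\pm1}\|\le c_0\quad\text{on }\Lambda .$$
Examples are mixing Anosov diffeomorphisms, solenoids and Plykin attractors, observed through any $C^2$ embedding.

Let $\mu$ be the SRB measure and $Kf=f\circ T$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$ for functions. For $\varphi,\psi\in C^1(\mathbb R^d)$, the series
$$\sum_{k\ge0}z^{-k-1}\langle K^k\varphi,\psi\rangle$$
extends meromorphically to $|z|>\theta_0$, for some $\theta_0<1$ (see [22] and Lemma 5). The poles that occur are the **resonances**. The residue at a resonance $z$ is a finite-rank form $\operatorname{Res}_z(\varphi,\psi)$, and its rank is the **multiplicity** of $z$. The only resonance with $|z|\ge1$ is the simple resonance $1$.

### The estimator

The data are pairs $(x_i,y_i)$, $1\le i\le n$, ideally with $y_i=Tx_i$. For a bandwidth $h$, put $\kappa(x)=(2\pi h^2)^{-d/2}e^{-|x|^2/2h^2}$ and
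$$q_n(z)=\frac1n\sum_i\kappa(x_i-z),\qquad k_n(x,y)=\int_{\mathbb R^d}\frac{\kappa(x-z)\kappa(y-z)}{q_n(z)}\,dz .$$
Without the factor $1/q_n$ this is the ordinary Gaussian kernel. With it, it is the bistochastic kernel of Coifman and Hirn [17], with Lebesgue reference measure. A related normalization is used for Koopman operators in [18]. The matrix $G=(k_n(x_i,x_j)/n)$ is positive semidefinite and stochastic.

Fix a **filter** $F$: a function holomorphic near $[0,1]$ with $F([0,1])\subset[0,1]$, $F(0)=0$ and $F(1)=1$. Put $F_0(t)=F(t)/t$ and
$$\widehat Kf=\frac1n\sum_j k_n(\cdot,x_j)\,\big(F_0(G)\mathbf f\big)_j,\qquad \mathbf f=(f(y_i))_i .$$
The nonzero eigenvalues of $\widehat K$ are those of the matrix $F_0(G)G'$, where $G'=(k_n(y_i,x_j)/n)$.

The main example is $F(t)=(1+\lambda)t/(t+\lambda)$, with any fixed $\lambda>0$. This is ridge-regularized kernel EDMD, with matrix $(1+\lambda)(G+\lambda)^{-1}G'$. The factor $1+\lambda$ undoes the shrinkage of constants. The choice $F(t)=t$ gives a Markov chain on the data.

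### The theorem

Call a constant **structural** if it depends only on $d,c_0,\theta$ and $F$. Such a constant does not depend on the mixing rate of $T$. Write $W_1$ for the Wasserstein distance.

**Theorem 1.** There are structural constants $r\in(\theta_0,1)$, $a>0$ and $D\ge1$ with the following property. Take $r'\in[r,1)$ such that no resonance has modulus $r'$. Let $z_1,\dots,z_J$ be the resonances in $|z|>r'$, with multiplicities $m_1,\dots,m_J$. Let $h\le h_0$, and suppose that all $x_i,y_i$ lie within distance $h$ of $\Lambda$ and
$$W_1\Big(\frac1n\sum_i\delta_{(x_i,y_i)},\ (\mathrm{id},T)_*\mu\Big)\le h^D. \tag{2.1}$$
Then the following hold for all $\varphi,\psi\in C^1(\mathbb R^d)$ of $C^1$ norm at most one.

**(a) Eigenvalues.** Counted with algebraic multiplicity, $\widehat K$ has exactly $m_j$ eigenvalues within $Ch^{a/m_j}$ of $z_j$. It has no other eigenvalues in $|z|\ge r'$.

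**(b) Modes.** The Riesz projection $\widehat\Pi_j$ of the cluster at $z_j$ satisfies
$$|\langle\widehat\Pi_j\varphi,\psi\rangle-\operatorname{Res}_{z_j}(\varphi,\psi)|\le Ch^a .$$

**(c) Forecasts for all times.**
$$\sup_{k\ge0}\big|\langle\widehat K^k\varphi,\psi\rangle-\langle K^k\varphi,\psi\rangle\big|\le Ch^a .$$

The constants $C$ and $h_0>0$ depend on the system, $F$ and $r'$, but not on the data.

If $\psi$ is a probability density, (c) concerns the mean of $\varphi$ at time $k$ for the initial ensemble $\psi\mu$.

**Corollary 2 (one orbit).** There is a structural $\gamma_0>0$ with the following property. Let $h=n^{-\gamma}$ with $0<\gamma\le\gamma_0$, and let $x_i=T^{i+\lceil\sqrt n\rceil}x$ and $y_i=Tx_i$. For $\mu$-almost every $x$, and for volume-almost every $x$ in the basin of $\Lambda$, conclusions (a)–(c) hold for all large $n$.

The next two propositions show that (a) says more than the existence of a spectral gap, and that it does not follow from consistency alone.

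**Proposition 3.** There are attractors with common constants $d,c_0,\theta$ whose resonances other than $1$ come arbitrarily close to $1$. In particular, the annulus of Theorem 1 can contain nontrivial resonances.

**Proposition 4.** Let $T(x,y)=(2x+y,x+y)$ on the torus, whose only resonance is $1$. Apply EDMD with infinite data and the indicator functions of a $Q\times Q$ grid (Ulam's method). As $Q\to\infty$ along the Fibonacci numbers, every point of the unit circle is a limit of computed eigenvalues.

**Scope.** The constants are not optimized, and the proof gives $r$ close to $1$. Nothing is claimed about eigenvalues in $|z|<r$, the unnormalized kernel, flows, or nonuniformly hyperbolic attractors.

### Plan of the proof

With infinite data, the adjoint of the estimator is $M=LS$, where $L=K^{-1}$ and $S$ is a smoothing operator with $0\le S\le1$.

We first show that $S$ almost commutes with differentiation along unstable leaves (§5). After logarithmically many steps, the part removed by $S$ therefore oscillates only across the leaves. The dynamics squeezes such oscillations until they are invisible. This estimate has a large constant, and an energy argument converts it into exponential decay (§6). The picture is that of outgoing waves in scattering theory, as in [15].

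It follows that $M$ is approximately shift equivalent to the finite matrix carrying the resonances (§7). Sampling is treated in §8.

**Conventions.** We take $h$ small and set
$$N=\lceil\log(1/h)\rceil,\qquad\theta_1=\sqrt\theta .$$
The constants $C,c$ and those implicit in $O(\cdot)$ may depend on the system and on $F$. Let $\mathcal C^1$ be the set of restrictions to $\Lambda$ of $C^1$ functions. It is invariant under $K$ and $L$.

## 3. Facts about hyperbolic attractors

Facts (H1)–(H5) are classical; see [19–21]. The constants $\alpha\in(0,1]$, $c_1$ and $D_0$ are structural.

**(H1)** The orthogonal projection $\pi_x$ of $\mathbb R^d$ onto $E^u_x$ is $\alpha$-Hölder on $\Lambda$. Local stable and unstable manifolds are uniformly $C^2$, and the unstable ones lie in $\Lambda$. Thus $\nabla_ug(x)=\pi_x\nabla g(x)$ is well defined for $g\in\mathcal C^1$.

**(H2)** For nearby $x,y\in\Lambda$, the point $[x,y]=W^s_{\rm loc}(x)\cap W^u_{\rm loc}(y)$ lies in $\Lambda$, and
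$$|[x,y]-y|\le c_1|x-y|,\qquad |T^k[x,y]-T^kx|\le c_1\theta_1^k|x-y|\quad(k\ge0).$$
The meaning of "nearby" may depend on the system.

**(H3)** The conditional measures of $\mu$ on unstable plaques have densities with uniformly Lipschitz logarithms.

A partition of unity and the divergence theorem on plaques then give
$$\Big|\int\nabla_uf\,d\mu\Big|\le C\int|f|\,d\mu\qquad(f\in\mathcal C^1). \tag{3.1}$$
Let $\Gamma_g$ be a suitable constant multiple of the local leafwise maximal function of $|\nabla_ug|$. The pointwise Sobolev inequality and the Hardy–Littlewood theorem on plaques give, for nearby $x,y$ on one plaque,
$$|g(x)-g(y)|\le|x-y|\,(\Gamma_g(x)+\Gamma_g(y)),\qquad\|\Gamma_g\|\le C\|\nabla_ug\|. \tag{3.2}$$

**(H4)** Fix $x_0\in\Lambda$ and write $W^u_{\rm loc}(x_0)$ as a graph $w(u)$ over $u\in E^u_{x_0}$. Then $\chi(u,s)=[w(u),s]$, with $s\in W^s_{\rm loc}(x_0)\cap\Lambda$, gives local coordinates on $\Lambda$, and
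$$[\chi(u,s),\chi(u',s')]=\chi(u,s').$$
For small $t$, the box $|u|,|s-x_0|\le t$ covers $\Lambda\cap B(x_0,ct)$. There is a measure $\nu$ such that on this box, uniformly in $x_0$,
$$\chi(u,s)=s+u+O(t^{1+\alpha}),\qquad d\mu=(1+O(t^\alpha))\,du\,\nu(ds). \tag{3.3}$$

For the first formula, note that $\chi(u,s)-s-u$ lies within $O(t^{1+\alpha})$ of both $E^u_{x_0}$ and $E^s_{x_0}$, since both bundles are Hölder. The second follows from (H3) and absolute continuity of stable holonomy. The holonomy has Jacobian $\prod_{k\ge0}J^u(T^kw)/J^u(T^k[w,s])=1+O(t^\alpha)$, where $J^u$ is the unstable Jacobian.

**(H5)** Under a Markov coding, $\mu$ is the Gibbs measure of $-\log J^u$, which has pressure zero. A cylinder on the coordinates $[-j,j]$ has diameter at most $C\theta_1^j$ and measure at least $c\,c_0^{-2dj}$. Hence
$$\mu(B(x,t))\ge ct^{D_0}\qquad(x\in\Lambda,\ 0<t\le1).$$

We use the Ruelle–Pollicott expansion in the following form. The proof is included to track the constants.

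**Lemma 5.** There are a structural $\theta_0<1$, a matrix $A$ on some $\mathbb C^m$, and surjective linear maps $p,p':\mathcal C^1\to\mathbb C^m$, bounded in the Lipschitz norm on $\Lambda$, such that
$$|\langle L^k\varphi,\psi\rangle-\langle A^kp\varphi,p'\psi\rangle|\le C\theta_0^k\|\varphi\|_{\rm Lip}\|\psi\|_{\rm Lip}. \tag{3.4}$$

*Proof.* Let $\sigma$ be the shift and $\vartheta=\theta_1^{\alpha/2}$. We use [23, Propositions 1.2 and 2.1, Theorem 10.2]. The potential is cohomologous to a normalized one-sided potential with variations $O(\vartheta^j)$. Its Ruelle operator $\mathcal R$, on the corresponding Hölder space, has essential spectral radius at most $\vartheta$ and satisfies $\|\mathcal R^kf\|_\vartheta\le C\|f\|_\infty+\vartheta^k\|f\|_\vartheta$.

Put $\theta_0=\sqrt\vartheta$. Choose $\eta\in(\vartheta,\theta_0)$ so that $\mathcal R$ has no spectrum on $|z|=\eta$. Then $\mathcal R^k=A^k\Pi+O(\eta^k)$, where $\Pi$ has finite rank and all eigenvalues of $A$ have modulus greater than $\eta$.

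Normalize the Lipschitz norms to one. Write $\varphi=\sum_i\varphi_i$, where $\varphi_i$ is linear in $\varphi$, depends on the coordinates $[-i,i]$, and is $O(\theta_1^i)$. Decompose $\psi$ in the same way. The function $\tilde\varphi_i=\mathcal R^{2i}(\varphi_i\circ\sigma^i)$ has Hölder norm $O(\theta_1^i)$, and
$$\langle L^k\varphi_i,\psi_j\rangle=\langle A^{k-i-j}\Pi\tilde\varphi_i,\psi_j\circ\sigma^j\rangle+O(\theta_1^{i+j}\eta^{k-i-j}).$$
For $k\ge i+j$ this holds because the left side equals $\langle\mathcal R^{k-i-j}\tilde\varphi_i,\psi_j\circ\sigma^j\rangle$. For $k<i+j$, both inner products are bounded by the error term. Since $\theta_1<\eta$, summing over $i,j$ gives (3.4) with remainder $O(\eta^k)$.

Now restrict $A$ to the invariant subspace generated by the range of $p$. Then quotient by the largest invariant subspace orthogonal to the range of $p'$. The sequence $\langle A^k(pL\varphi-Ap\varphi),p'\psi\rangle$ is $O(\eta^k)$, so it vanishes identically. Thus $pL=Ap$, and similarly $p'K=A^*p'$. The ranges of $p$ and $p'$ are therefore invariant, and by the reduction both maps are onto. ∎

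The resonances are the complex conjugates of the eigenvalues of $A$ in $|z|>\theta_0$, with the same multiplicities.

## 4. The smoothing operator

Put $q=\kappa*\mu$ and
$$m_f=\frac{\kappa*(f\mu)}{q},\qquad Pf=\kappa*m_f,\qquad S=F(P),\qquad M=LS .$$
Let $(X,Z,Y)$ have the law
$$\mu(dx)\,\kappa(x-z)\kappa(y-z)\,q(z)^{-1}dz\,\mu(dy).$$
Then $X$ and $Y$ have law $\mu$ and are conditionally independent given $Z$. The vector $\zeta_X=(Z-X)/h$ is a standard Gaussian independent of $X$. Likewise $\zeta_Y=(Z-Y)/h$ is a standard Gaussian independent of $Y$. Moreover
$$m_f(Z)=\mathbb E[f(Y)|Z],\qquad Pf(X)=\mathbb E[f(Y)|X],\qquad\langle Pf,f\rangle=\mathbb E|m_f(Z)|^2 .$$
Thus $0\le P\le1$, $0\le S\le1$ and $\|M\|\le1$ on $L^2(\mu)$. The infinite-data estimator is $SK=M^*$.

Let $\tau(z)=\operatorname{dist}(z,\Lambda)/h$. By (H5),
$$q(z)\ge c\,h^{D_0-d}e^{-(\tau(z)+1)^2/2}. \tag{4.1}$$
Let $\mathcal B$ be the Banach space of Lipschitz functions on the closed $h$-neighbourhood of $\Lambda$. Put $D_1=D_0/2+2$ and $\xi=1+|\zeta_X|+|\zeta_Y|$.

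**Lemma 6.**

1. If $|v|\le e^{(\tau+1)^2/4}$, then $\kappa*v$ is smooth and $\|\kappa*v\|_{\mathcal B}\le C/h$. Consequently $\|Pf\|_{\mathcal B}\le Ch^{-D_1}\|f\|$, and $P,S,M$ are compact.
2. The function $f^\sharp=(\kappa*|m_f|^2)^{1/2}$ satisfies $\|f^\sharp\|\le\|f\|$ and
$$|Pf(y)-Pf(x)|\le\big(e^{|x-y|^2/h^2}-1\big)^{1/2}f^\sharp(x). \tag{4.2}$$
In particular $\|\nabla_uPf\|\le h^{-1}\|f\|$.
3. We have $\mathbb E[\xi^4|X]\le CN^4$ and $\mathbb P(\xi>N|X)\le h^2$. The same holds given $Y$.

*Proof.* (1) For $x$ within $2h$ of $\Lambda$, we have $\tau(z)\le2+|z-x|/h$. Gaussian integration bounds $\kappa*v$ by $C$ and its gradient by $C/h$ there. This gives the first claim. For the second, use $|m_f|^2\le\|f\|^2\sup\kappa/q$ and (4.1).

(2) We have $\|f^\sharp\|^2=\mathbb E|m_f(Z)|^2\le\|f\|^2$. Inequality (4.2) follows from Cauchy–Schwarz and the identity
$$\int\frac{(\kappa(y-z)-\kappa(x-z))^2}{\kappa(x-z)}\,dz=e^{|x-y|^2/h^2}-1 .$$

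(3) If $|\zeta_X|\le t/4$, then (4.1) gives
$$\mathbb P(|\zeta_Y|>3t/4\mid Z)\le Ch^{-D_0}\exp\big((t/4+1)^2/2-9t^2/32\big).$$
Together with the Gaussian tail of $\zeta_X$, this yields $\mathbb P(\xi>t|X)\le Ch^{-D_0}e^{-ct^2}$. Both bounds follow. The law is symmetric in $X$ and $Y$. ∎

## 5. Regularity along unstable leaves

Fix the structural exponent $\beta=\min\{\alpha/3,\log(1/\theta_1)\}$. Operators act componentwise on vector-valued functions.

**Lemma 7.** Let $\tilde F$ be holomorphic near $[0,1]$, and let $H$ be a fixed $\alpha$-Hölder matrix field on $\Lambda$. Then $\tilde F(P)$ preserves $\mathcal C^1$, and
$$\|[H,\tilde F(P)]\|\le Ch^\alpha N,\qquad\|\nabla_u\tilde F(P)g-\tilde F(P)\nabla_ug\|\le Ch^{\alpha-1}N^2\|g\|.$$

*Proof.* First consider $P$ itself. We have
$$[H,P]f(X)=\mathbb E[(H(X)-H(Y))f(Y)|X],\qquad|H(X)-H(Y)|\le Ch^\alpha\xi .$$
Conditional Cauchy–Schwarz and Lemma 6(3) give the first bound.

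Put $\Delta=g(Y)-m_g(Z)$, so that $\mathbb E|\Delta|^2\le\|g\|^2$. Differentiating the quotient $m_g$ gives $\nabla m_g(Z)=-h^{-1}\mathbb E[\zeta_Y\Delta|Z]$. Hence
$$\nabla_uPg(X)=-h^{-1}\mathbb E[\pi_X\zeta_Y\Delta\,|X].$$
Apply (3.1) to $y\mapsto\kappa(y-z)(g(y)-m_g(z))$ and divide by $q(z)$:
$$\big|\mathbb E[\nabla_ug(Y)+h^{-1}\pi_Y\zeta_Y\Delta\,|Z]\big|\le C\,\mathbb E[|\Delta|\,|Z].$$
Take the conditional expectation given $X$ and compare the two formulas. Since $|\pi_X-\pi_Y|\le Ch^\alpha\xi$, we get
$$|\nabla_uPg-P\nabla_ug|(X)\le Ch^{\alpha-1}\,\mathbb E[\xi^2|\Delta|\,|X].$$
Cauchy–Schwarz and Lemma 6(3) give the second bound.

For general $\tilde F$, use the Cauchy integral on a fixed contour around $[0,1]$. The resolvent $(w-P)^{-1}=w^{-1}(1+P(w-P)^{-1})$ preserves $\mathcal C^1$. For $\mathcal D=H$ or $\mathcal D=\nabla_u$, it satisfies
$$[\mathcal D,(w-P)^{-1}]=(w-P)^{-1}[\mathcal D,P](w-P)^{-1}.$$
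The resolvents are uniformly bounded on $L^2(\mu)$ along the contour, so both bounds carry over. ∎

By hyperbolicity, $\|\nabla_uL^jg\|\le c_0\theta^j\|\nabla_ug\|$. Choose $j_0$ with $c_0\theta^{j_0}\le\theta_1^{j_0}$, and define the adapted gradient
$$\tilde\nabla g=\big(\theta_1^{-j}K^j\nabla_uL^jg\big)_{0\le j<j_0}.$$
By the chain rule, $\tilde\nabla=H\nabla_u$ for an $\alpha$-Hölder matrix field $H$. By construction,
$$\|\nabla_ug\|\le\|\tilde\nabla g\|,\qquad\|\tilde\nabla Lg\|\le\theta_1\|\tilde\nabla g\|.$$
Define
$$|g|_h=\|g\|+h^{1-\beta}\|\tilde\nabla g\| .$$
A **word** is a finite product of the letters $L$ and $S$.

**Lemma 8.** For words $W$ of length at most $N^3$, $g\in\mathcal C^1$ and $f\in L^2(\mu)$,
$$|Wg|_h\le C|g|_h,\qquad|\tilde F(P)g|_h\le C|g|_h,\qquad|M^Nf|_h\le C\|f\| .$$

*Proof.* The second bound follows from Lemma 7. For small $h$, that lemma also gives
$$\|\tilde\nabla Sg\|\le(1+h^{2\beta})\|\tilde\nabla g\|+h^{2\beta-1}\|g\|.$$
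Thus $|Sg|_h\le(1+h^\beta)|g|_h$. Since $|Lg|_h\le|g|_h$, the first bound follows.

Let $u_j=h^{1-\beta}\|\tilde\nabla M^jf\|$. Lemma 6(2) and $S=PF_0(P)$ give $u_1\le Ch^{-\beta}\|f\|$. Also
$$u_{j+1}\le\theta_1(1+h^{2\beta})u_j+h^\beta\|f\|.$$
Since $\theta_1^N\le h^\beta$, we obtain $u_N\le C\|f\|$. ∎

## 6. The part removed by smoothing decays

The first step replaces $Y$ by a point on the stable leaf of $X$, almost without changing its law. Put $R=4hN$ and
$$\mathcal G=\{|\zeta_Y|\le N,\ |X-Y|\le R\}.$$
On $\mathcal G$, let $Y'=[X,Y]$. By Lemma 6(3), $\mathbb P(\mathcal G^c|Y)\le h^2$.

**Lemma 9.** On $\mathcal G$, the law of $(Y',\zeta_Y)$ has density $1+O(h^\beta)$ with respect to the product of $\mu$ and the standard Gaussian measure restricted to $|\zeta|\le N$.

*Proof.* Condition on $\zeta_Y=\zeta$, where $|\zeta|\le N$. The pair $(X,Y)$ then has law
$$\frac{\kappa(x-y-h\zeta)}{q(y+h\zeta)}\,\mu(dx)\,\mu(dy).$$
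Fix $x_0\in\Lambda$. We compute the density of $Y'$ on $B(x_0,R)$. By (H2), all contributing pairs lie in $B(x_0,(c_1+1)R)$. Use the box of (H4) with $t=C'R$, where $C'$ is large and fixed.

Let $x=\chi(u,s)$ and $y=\chi(u',s')$ lie in the box. By (3.3),
$$\kappa(x-y-h\zeta)=(1+O(h^\beta))\,\kappa(u-u'+s-s'-h\zeta), \tag{6.1}$$
because the exponents differ by $O(R^{2+\alpha}/h^2)$. Define
$$I(s')=\int_{|s-x_0|\le t}\int_{E^u_{x_0}}\kappa(v+s-s'-h\zeta)\,dv\,\nu(ds).$$

We will add or remove regions where one point is outside the box, or where $|x-y|>R$. In these regions the argument of $\kappa$ has length at least $2.5hN$. For large $v$, this uses the transversality of $E^s$ and $E^u$ and the choice of $C'$. Such regions contribute at most $h^{-C}e^{-2N^2}$, whereas $q(y+h\zeta)\ge h^Ce^{-N^2}$ by (4.1). Their relative contribution is therefore $O(h^\beta)$.

Integrate (6.1) in $x$, using (3.3) and $v=u-u'$. For every $y=\chi(u',s')$ in $B(x_0,(c_1+1)R)$, this gives
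$$q(y+h\zeta)=(1+O(h^\beta))\,I(s').$$
Now $[x,y]=\chi(u,s')$. The density of $Y'$ at this point, relative to $du\,\nu(ds')$, is found by integrating out $u'$ and $s$. It equals
$$\frac{1+O(h^\beta)}{I(s')}\iint\mathbf 1_{|x-y|\le R}\,\kappa(u-u'+s-s'-h\zeta)\,du'\,\nu(ds)=1+O(h^\beta),$$
again by the substitution $v=u-u'$. A last use of (3.3) replaces $du\,\nu(ds')$ by $\mu$. ∎

**Lemma 10.** There is a structural constant $B$ such that, for all $k\ge0$ and $g,\psi\in\mathcal C^1$,
$$|\langle L^k(1-S)g,\psi\rangle|\le Ch^{\beta/2}|g|_h\|\psi\|_{\rm Lip}, \tag{6.2}$$
$$\|SL^k(1-S)g\|\le B\theta_1^k\|g\|+Ch^{\beta/2}|g|_h. \tag{6.3}$$

*Proof.* Let $v\in L^2(\mu)$. Discarding $\mathcal G^c$ gives
$$\langle Pg,v\rangle=\mathbb E[\mathbf 1_{\mathcal G}\,g(Y)\bar v(X)]+O(h\|g\|\|v\|).$$
The points $Y$ and $Y'$ lie on one unstable plaque, at distance at most $c_1R$. By (3.2) and Lemma 9,
$$\big(\mathbb E\,\mathbf 1_{\mathcal G}|g(Y)-g(Y')|^2\big)^{1/2}\le CR\|\nabla_ug\|\le Ch^{\beta/2}|g|_h .$$
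Lemma 9 also gives
$$\langle g,v\rangle=\mathbb E[\mathbf 1_{\mathcal G}\,g(Y')\bar v(Y')]+O(h^\beta\|g\|\|v\|).$$
Subtracting, we find
$$|\langle(1-P)g,v\rangle|\le\mathbb E\big[\mathbf 1_{\mathcal G}|g(Y')|\,|v(Y')-v(X)|\big]+Ch^{\beta/2}|g|_h\|v\|. \tag{6.4}$$

Take $v=K^k\psi$. By (H2), $|v(Y')-v(X)|\le c_1R\|\psi\|_{\rm Lip}$. This proves (6.2) with $P$ in place of $S$.

Next take $v=K^kPf$, and put $\varepsilon=\sqrt8\,c_1\theta_1^k$. By (H2),
$$h^{-2}|T^kY'-T^kX|^2\le\varepsilon^2(|\zeta_X|^2+|\zeta_Y|^2)/4 .$$
Suppose $\varepsilon\le1$. Since $e^{\varepsilon^2t}-1\le\varepsilon^2e^t$ for $t\ge0$, (4.2) gives
$$|v(Y')-v(X)|\le\varepsilon\,e^{|\zeta_X|^2/8}e^{|\zeta_Y|^2/8}f^\sharp(T^kX).$$
The expectation in (6.4) is thus at most
$$\varepsilon\Big(\mathbb E\,\mathbf 1_{\mathcal G}|g(Y')|^2e^{|\zeta_Y|^2/4}\Big)^{1/2}\Big(\mathbb E\,f^\sharp(T^kX)^2e^{|\zeta_X|^2/4}\Big)^{1/2}\le2^{1+d/2}\varepsilon\|g\|\|f\|.$$
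For the first factor we used Lemma 9. For the second we used the invariance of $\mu$ and the independence of $X$ and $\zeta_X$. Hence
$$\|PL^k(1-P)g\|\le2^{1+d/2}\varepsilon\|g\|+Ch^{\beta/2}|g|_h .$$
For $\varepsilon>1$ this inequality is trivial.

Finally, $S=F_0(P)P$ and $1-S=(1-P)F_1(P)$, where $F_1(t)=(1-F(t))/(1-t)$ is holomorphic near $[0,1]$. Apply the preceding estimates to $F_1(P)g$ and use Lemma 8. We may take
$$B=2^{1+d/2}\sqrt8\,c_1\sup_{[0,1]}|F_0|\,\sup_{[0,1]}|F_1|.\qquad∎$$

The constant $B$ is large, so iterating (6.3) does not give decay. We combine it with the inequality
$$\|(1-S)g\|^2\le\|g\|^2-\|Sg\|^2, \tag{6.5}$$
which holds because $0\le S\le1$.

**Lemma 11.** There is a structural $a>0$ such that, for $k\ge N-1$ and $g\in\mathcal C^1$,
$$\|M^kL(1-S)g\|\le Ch^a|g|_h .$$

*Proof.* Let $|g|_h=1$, $g_j=M^jL(1-S)g$ and $e_j=\|g_j\|$. The sequence $e_j$ is nonincreasing, $e_0\le1$, and $e_{j+1}=\|Sg_j\|$. By Lemma 8, $|g_j|_h\le C$ for $j\le N$.

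Choose a structural integer $b\ge1$ with $B\sum_{i>b}\theta_1^{i/2}\le1/4$. Then choose a structural $\rho<1$ with
$$\rho\ge\sqrt{\theta_1},\qquad\rho\ge e^{-\beta/4},\qquad\rho^{2b+2}\ge\frac{2b+1/2}{2b+1}.$$
We prove by induction that $e_j\le\rho^{j-b}$ for $j\le N$. This is clear for $j\le b$. Suppose it holds up to $k$, where $b\le k<N$.

Since $M=L-L(1-S)$,
$$g_k=L^{k+1}(1-S)g-\sum_{j=0}^{k-1}L^{k-j}(1-S)g_j .$$
Apply $S$. Bound the last $b$ terms by (6.5) and Cauchy–Schwarz, and the others by (6.3). With $e_{-1}=1$, this gives
$$e_{k+1}\le B\sum_{j=-1}^{k-b-1}\theta_1^{k-j}e_j+CNh^{\beta/2}+\sqrt{b\,(e_{k-b}^2-e_{k+1}^2)} .$$
By induction and the choice of $b$, the first term is at most $\rho^{k-b}/4$. For small $h$, the second is at most $\rho^N/4\le\rho^{k-b}/4$. Squaring gives
$$e_{k+1}^2\le\tfrac12\rho^{2(k-b)}+2b\,(e_{k-b}^2-e_{k+1}^2).$$
Therefore
$$e_{k+1}^2\le\frac{2b+1/2}{2b+1}\,\rho^{2(k-2b)}\le\rho^{2(k+1-b)} .$$
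This closes the induction. By monotonicity, the lemma holds with $a=\log(1/\rho)$. ∎

From now on, $a\in(0,1]$ denotes a structural exponent that may decrease finitely many times.

**Lemma 12.** Let $W$ be a word of length at most $N^3$ containing $k$ letters $L$. For $g,\psi\in\mathcal C^1$,
$$|\langle Wg,\psi\rangle-\langle L^kg,\psi\rangle|\le Ch^a|g|_h\|\psi\|_{\rm Lip}, \tag{6.6}$$
$$\|M^NWg-M^{N+k}g\|\le Ch^a|g|_h. \tag{6.7}$$

*Proof.* Every terminal segment $W'$ of $W$ satisfies $|W'g|_h\le C|g|_h$. For (6.6), delete the letters $S$ from left to right, using (6.2) each time.

For (6.7), absorb the letters into the power of $M$ from left to right. Use Lemma 11 and the identities
$$M^jL=M^{j+1}+M^jL(1-S),\qquad M^jS=M^j-M^{j-1}L(1-S)S .$$
In both cases there are at most $N^3$ errors, and this factor is absorbed by decreasing $a$. ∎

## 7. The spectrum of $M$

Write $\approx$ for equality up to $O(h^a)$ in norm. Let $\Phi,\Psi:\mathbb C^m\to\mathcal C^1\subset L^2(\mu)$ be fixed linear right inverses of $p,p'$. Put $E=pS$ and $E'=p'S$, which map $L^2(\mu)$ to $\mathbb C^m$.

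Choose $k=k_0N$, with $k_0$ a structural positive integer, so that $\theta_0^kh^{-2D_1}\le h$. For $i\ge k$, Lemmas 5 and 6(1) give
$$SL^i\Phi\approx E'^*A^i,\qquad\Psi^*L^iS\approx A^iE,\qquad SL^iS\approx E'^*A^iE .$$
For $k\le i\le2k$, Lemma 12 and the bound $|M^Nf|_h\le C\|f\|$ then give
$$\begin{aligned}
M^{N+i}\Phi&\approx M^NSL^i\Phi\approx M^NE'^*A^i,\\
\Psi^*M^{N+i}&\approx\Psi^*L^iSM^N\approx A^iEM^N,\\
M^{2N+i}&\approx M^NSL^iSM^N\approx M^NE'^*A^iEM^N .
\end{aligned}$$

Put $\ell=N+k$, $U=M^\ell\Phi$ and $V=\Psi^*M^\ell$. The operators $U$ and $V$ are bounded uniformly in $h$, and
$$MU\approx UA,\qquad UV\approx M^{2\ell},\qquad VU\approx A^{2\ell}. \tag{7.1}$$
The first relation follows from the cases $i=k,k+1$ above, and the second from $i=k,2k$. The third follows from (6.6) and (3.4). These last two estimates also give, for $\varphi,\psi$ of bounded $C^1$ norm,
$$V\varphi\approx A^\ell p\varphi,\qquad U^*\psi\approx A^{*\ell}p'\psi. \tag{7.2}$$

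Fix $a$ so that (7.1) and (7.2) hold. Choose a structural $r\in(\theta_0,1)$ with $2(k_0+1)\log(1/r)\le a/10$. Then $r^{-2\ell}\le Ch^{-a/10}$. Define
$$\Omega_h=\{z:\ |z|\ge r,\ \|(z-A)^{-1}\|\le h^{-a/10}\}.$$

**Proposition 13.** On $\Omega_h$, the operator $z-M$ is invertible and $\|(z-M)^{-1}\|\le Ch^{-a/5}$.

Moreover, take a small fixed circle in $|z|>r$ around an eigenvalue of $A$. Let $\Pi$ and $\Pi_0$ be the Riesz projections of $M$ and $A$ for this circle. They have the same rank, and
$$\langle\Pi\varphi,\psi\rangle=\langle\Pi_0p\varphi,p'\psi\rangle+O(h^{a/2}).$$

*Proof.* For $z\in\Omega_h$, put
$$\mathcal Q(z)=\sum_{j=0}^{2\ell-1}z^{-j-1}M^j+z^{-2\ell}U(z-A)^{-1}V .$$
Then $\|\mathcal Q(z)\|\le Ch^{-a/5}$. By (7.1),
$$(z-M)\mathcal Q(z)=1+z^{-2\ell}\big[UV-M^{2\ell}+(UA-MU)(z-A)^{-1}V\big]=1+O(h^{4a/5}).$$
So $z-M$ is surjective. It is invertible because $M$ is compact, and
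$$(z-M)^{-1}=\mathcal Q(z)+O(h^{3a/5}).$$

Let $\Xi=A^{-2\ell}\Pi_0$, so that $\|\Xi\|\le Ch^{-a/10}$. Integrating over the circle, and then using $VU\approx A^{2\ell}$, gives
$$\Pi=U\Xi V+O(h^{3a/5}),\qquad\Xi V\Pi U=\Pi_0+O(h^{a/2}).$$
A projection at distance less than one from an operator of rank $j$ has rank at most $j$. The first formula therefore gives $\operatorname{rank}\Pi\le\operatorname{rank}\Pi_0$, and the second gives the reverse inequality. The last claim follows from the first formula and (7.2). ∎

## 8. Finite data

### Proof of Theorem 1

We work on $\mathcal B$. Define
$$\mathbf Pf=\kappa*m_f,\qquad\mathbf P'f=\kappa*m_{f\circ T},$$
$$\widehat Pf=\frac1n\sum_ik_n(\cdot,x_i)f(x_i),\qquad\widehat P'f=\frac1n\sum_ik_n(\cdot,x_i)f(y_i).$$
The spectra of $\mathbf P$ and $\widehat P$ lie in $[0,1]$, and $\widehat K=F_0(\widehat P)\widehat P'$. Put $\mathbf K=F_0(\mathbf P)\mathbf P'$.

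**Step 1: the infinite-data operator on $\mathcal B$.** Let $\iota:\mathcal B\to L^2(\mu)$ be restriction. Then $\mathbf K=\mathcal J\iota$, where $\mathcal J=PF_0(P)K:L^2(\mu)\to\mathcal B$. We have $\|\mathcal J\|\le Ch^{-D_1}$ and $\iota\mathcal J=M^*$. So $\mathbf K$ and $M^*$ have the same nonzero eigenvalues and multiplicities, and $\iota$ intertwines their powers and Riesz projections. Also
$$(z-\mathbf K)^{-1}=z^{-1}\big(1+\mathcal J(z-M^*)^{-1}\iota\big).$$
Hence, for all $k\ge0$ and $\bar z\in\Omega_h$,
$$\|\mathbf K^k\|_{\mathcal B}\le Ch^{-D_1},\qquad\|(z-\mathbf K)^{-1}\|_{\mathcal B}\le Ch^{-D_1-1}. \tag{8.1}$$
In the same way, $\|(w-\mathbf P)^{-1}\|_{\mathcal B}\le Ch^{-D_1}$ on a fixed contour around $[0,1]$.

**Step 2: the sampling error.** Let $\|f\|_{\mathcal B}\le1$. Then $\widehat P'f=\kappa*\hat m$, where
$$\hat m(z)=\frac1{nq_n(z)}\sum_i\kappa(x_i-z)f(y_i),\qquad|\hat m|\le1 .$$
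We have
$$q\,(\hat m-m_{f\circ T})=(q_n\hat m-q\,m_{f\circ T})+\hat m\,(q-q_n).$$
Both differences on the right are differences of integrals of functions with Lipschitz constant $O(h^{-d-1})$. By (2.1) and (4.1),
$$|\hat m-m_{f\circ T}|\le Ch^{D-D_0-1}e^{(\tau+1)^2/2}.$$
The left side is also at most $2$. Take the geometric mean of these two bounds and apply Lemma 6(1). The same argument applies to $\widehat P$, so
$$\|\widehat P-\mathbf P\|_{\mathcal B}+\|\widehat P'-\mathbf P'\|_{\mathcal B}\le Ch^{D/2-D_1}.$$

Set $D=12D_1+6$. The resolvent identity and the Cauchy integral for $F_0$ give
$$\|\widehat K-\mathbf K\|_{\mathcal B}\le Ch^{D/2-4D_1}=Ch^{2D_1+3}.$$
Combining this with (8.1), we obtain for $\bar z\in\Omega_h$ and $k\le N^2$
$$\|(z-\widehat K)^{-1}-(z-\mathbf K)^{-1}\|_{\mathcal B}\le Ch,\qquad\|\widehat K^k-\mathbf K^k\|_{\mathcal B}\le Ch. \tag{8.2}$$

**Step 3: parts (a) and (b).** Near $z_j$, we have $\|(\bar z-A)^{-1}\|\le C|z-z_j|^{-m_j}$. So if $|z|\ge r'$ and $\bar z\notin\Omega_h$, then $z$ lies within $Ch^{a/(10m_j)}$ of some $z_j$. By (8.2), all eigenvalues of $\widehat K$ in $|z|\ge r'$ lie in these discs.

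On a small fixed circle around $z_j$, the Riesz projections of $\widehat K$ and $\mathbf K$ differ by $O(h)$, so they have equal rank. By (3.4),
$$\operatorname{Res}_{z_j}(\varphi,\psi)=\overline{\langle\Pi_0p\psi,p'\varphi\rangle},$$
where $\Pi_0$ is the projection of $A$ at $\bar z_j$. Proposition 13 now gives (a) and (b), after renaming the exponent.

**Step 4: part (c).** For $k\le N^2$, (8.2) and (6.6) give
$$\langle\widehat K^k\varphi,\psi\rangle\approx\langle\varphi,M^k\psi\rangle\approx\langle\varphi,L^k\psi\rangle=\langle K^k\varphi,\psi\rangle .$$

For longer times, note that $\widehat K1=1$ exactly, by the normalization of $k_n$ and $F(1)=1$. Choose $\rho_1\in(r',1)$ larger than the modulus of every resonance other than $1$. By (a), the simple eigenvalue $1$ is the only eigenvalue of $\widehat K$ in $|z|\ge\rho_1$. Let $\widehat\Pi$ be its projection. Integrating over $|z|=\rho_1$ and using (8.1) and (8.2) gives
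$$\|\widehat K^k-\widehat\Pi\|_{\mathcal B}\le Ch^{-D_1-1}\rho_1^k .$$
Thus $\widehat K^k=\widehat K^{N^2}+O(h)$ for all $k\ge N^2$. By (3.4), the true correlations also change by $O(h)$ after time $N^2$. This proves (c). ∎

### Proof of Corollary 2

Let $\mu_n$ be the empirical measure of the first $n$ points of the orbit of $x$. If $x$ has law $\mu$, exponential decay of correlations gives
$$\mathbb E|\mu_n(f)-\mu(f)|^2\le C\|f\|_{\rm Lip}^2/n .$$
Apply this to the Fourier basis of a large cube containing $\Lambda$. With $s=d+2$, we obtain $\mathbb E\|\mu_n-\mu\|_{H^{-s}}^2\le C/n$.

Mollifying Lipschitz test functions at scale $t$ gives $W_1(\mu_n,\mu)\le Ct+Ct^{1-s}\|\mu_n-\mu\|_{H^{-s}}$. Hence $W_1(\mu_n,\mu)\le C\|\mu_n-\mu\|_{H^{-s}}^{1/s}$, and
$$\mathbb P\big(W_1(\mu_n,\mu)>n^{-1/(8s)}\big)\le Cn^{-3/4}.$$
This is summable over the squares. Between consecutive squares, $\mu_n$ changes by $O(n^{-1/2})$. By Borel–Cantelli, $W_1(\mu_n,\mu)=O(n^{-1/(8s)})$ for $\mu$-almost every $x$.

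The set of points with this property is a union of stable manifolds. By (H3) and absolute continuity of the stable foliation, it has full volume in the basin. This is the usual argument showing that $\mu$ is a physical measure.

Discarding $\lceil\sqrt n\rceil$ initial points changes $\mu_n$ by $O(n^{-1/2})$. It leaves all data within $O(\theta_1^{\sqrt n})$ of $\Lambda$. Since $T$ is Lipschitz near $\Lambda$, the hypotheses of Theorem 1 hold for large $n$ if $\gamma\le\gamma_0=1/(9sD)$. ∎

## 9. The two examples

### Proof of Proposition 3

Take a Plykin attractor $\Lambda\subset\mathbb C$ [20]. After passing to an iterate, we may assume that $T$ is an orientation-preserving diffeomorphism of the plane with a repelling fixed point at $0$. The attractor has a compact connected trapping region that surrounds $0$ and does not contain it.

Since $T$ preserves winding numbers about $0$, we can write $T(w)=we^{g(w)}$ with $g$ smooth on $\mathbb C\setminus\{0\}$. For $j\ge2$, define
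$$\mathcal M_j=\{(w,v)\in\mathbb C^2:\ v^j=w\ne0\},\qquad T_j(w,v)=(Tw,\ ve^{g(w)/j}).$$
Over the trapping region, $|dv/dw|$ is bounded uniformly in $j$. So the lifted attractors $\Lambda_j\subset\mathbb R^4$ have common constants $c_0,\theta$.

The lifted trapping region is connected, hence so is $\Lambda_j$. Periodic points are dense in $\Lambda_j$, so it is mixing by the spectral decomposition theorem. Its SRB measure projects to $\mu$ and is invariant under deck transformations.

The observable $\varphi=v/|v|$ therefore has mean zero. Its autocorrelation at time $k$ is
$$\int\exp\Big(\frac ij\sum_{l=0}^{k-1}\operatorname{Im}g\circ T^l\Big)\,d\mu .$$
By analytic perturbation of the leading eigenvalue of the Ruelle operator [23, Chapter 4], for large $j$ this equals $b_j\omega_j^k+O(\rho^k)$. Here $b_j\to1$, $\omega_j\to1$, and $\rho<1$ is fixed. Thus $\omega_j$ is a resonance of $T_j$, and mixing forces $|\omega_j|<1$. ∎

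### Proof of Proposition 4

Blank, Keller and Liverani [13] already exhibited persistent spurious eigenvalues of Ulam's method for toral automorphisms. The following calculation, in the style of Chung, Diaconis and Graham [24], shows that they can approach the whole unit circle.

The image of a grid cell meets four cells in equal areas. Ulam's chain on $(\mathbb Z/Q)^2$ is
$$x\mapsto Tx+\epsilon_1(1,0)+\epsilon_2(1,1),$$
where $\epsilon_1,\epsilon_2$ are independent fair bits. Its transition operator sends the character with frequency $v=(v_1,v_2)$ to a multiple $w(v)$ of the character with frequency $Tv$, where
$$|w(v)|=|\cos(\pi v_1/Q)\cos(\pi(v_1+v_2)/Q)| .$$

Let $f_i$ be the Fibonacci numbers, $Q=f_k$ with $k\ge5$, and $b_i=|\cos(\pi f_i/Q)|$. The orbit of $(1,0)$ consists of the frequencies $(f_{2i+1},f_{2i})$, with weights $|w|=b_{2i+1}b_{2i+2}$. Modulo $Q$, this orbit is a cycle of length $t\ge(k-1)/2$.

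We have $f_{k+i}\equiv\pm f_{k-i}\pmod Q$ and $f_{-i}=\pm f_i$. So $(b_i)$ has period $2k$, and its product over one period is $\prod_{i=1}^{k-1}b_i^2$. This product is bounded below by some $c>0$ independent of $k$. Indeed, the ratios $f_{k-i}/f_k$ decay geometrically in $i$ and stay uniformly away from $1/2$.

On the span of these characters, the operator is a weighted cyclic shift. Its $t$ eigenvalues are equally spaced on a circle whose radius is the geometric mean of the weights. That radius lies between $c^{1/k}$ and $1$. As $k\to\infty$, it tends to $1$ while $t\to\infty$. ∎
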